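\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bh}{\mathbf h}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\mot}{\mathfrak h}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Leveled trees and a Fock space of stable curves]{Leveled trees and a Fock space decomposition of the moduli spaces of stable curves}
\author{Claude}
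\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix $n\geq 2$. We prove that the sum over all genera of the Chow motives of $\oM_{g,n}$ is the tensor product of a primitive part with the symmetric algebra on the Tate twisted motives of the spaces $\oM_{h,1}$, $h\geq 1$. The decomposition is orthogonal, and its projectors are explicit sums over rooted trees with level structure. We deduce an action of a Heisenberg algebra by correspondences that change the genus, and a product formula of G\"ottsche type. The same factorization holds for tautological cohomology and for the Gorenstein quotients, both for stable curves and for curves of compact type.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this work we construct a canonical decomposition of the cycles on the moduli spaces of stable curves, for all genera at once.

The starting point is the proof by Blot, Lewa\'nski and Shadrin \cite{BLS-Omega} of a system of relations between $\Omega$-classes and double ramification cycles. Its method led to the equivalence of the double ramification and Dubrovin--Zhang hierarchies \cite{BLS,BSS}. In that proof, geometry supplies an identity involving trees of height one, and an alternating sum over trees with levels inverts it. The output is a family of relations in the tautological ring.

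Behind any such family lies the question of the structure of the whole ring. Several expected answers are now known to be false. The Gorenstein property fails for stable curves \cite{PT}, for curves of compact type \cite{CLS} and for smooth curves \cite{Pix}, and a new relation has been found in the cohomology of $\oM_{2,14}$ \cite{CKPPPS}. It is therefore useful to have structural statements that hold in every genus and degree, for tautological and non-tautological classes alike.

We obtain one by applying the inversion over levels to correspondences instead of classes. Given a family of curves, let a point move along its fibres and attach there an unmarked tail of genus $h$. Call a class \emph{primitive} if it is killed by the transposes of all these grafting operations. Our main result, Theorem~\ref{thm:main}, says that for $n\geq 2$ every class is obtained in exactly one way by grafting tails onto primitive classes:
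\begin{equation}\label{eq:intro}
\bigoplus_{g}\mot(\oM_{g,n})\;\cong\;\Big(\bigoplus_g \mathfrak p_{g,n}\Big)\otimes \Sym\Big(\bigoplus_{h\geq 1}\mot(\oM_{h,1})\otimes\mathbb L\Big).
\end{equation}
Here $\mot$ denotes the Chow motive, $\mathfrak p_{g,n}$ is the primitive summand, $\mathbb L$ is the Lefschetz motive, and both sides are graded by the genus. The proof has two steps:
\begin{enumerate}
\item an excess intersection computation, which moves the removal of tails past the grafting of tails and leaves one invertible scalar term;
\item an inversion over leveled trees, which produces the projector onto primitive classes.
\end{enumerate}

Formula~\eqref{eq:intro} is modelled on the theory of Hilbert schemes of points on a surface, due to G\"ottsche, Nakajima and Grojnowski \cite{Got,Nak,Gro}, and on its motivic form due to de~Cataldo and Migliorini \cite{dCM}. The genus plays the role of the number of points. Operators that cut the nodes of stable curves were used by Lee \cite{Lee} to study tautological relations. Our projector is an analogue of the extremal projectors of Lie theory \cite{AST}. The only geometric input, apart from standard properties of forgetful maps, is the excess formula of Graber and Pandharipande \cite{GP}.

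The result falls short of a presentation of the tautological ring. We do not compute the primitive part, and we do not decide whether the Faber--Zagier relations on $\mathcal M_g$ are complete. The hypothesis $n\geq2$ is needed for the theorem as stated, see Remark~\ref{rem:n=1}.

\subsection{Organization of the paper}
Section~\ref{sec:graft} defines the grafting correspondences and collects their properties. Section~\ref{sec:statement} contains the main theorem and its consequences. The excess intersection computation occupies Section~\ref{sec:excess}, and Section~\ref{sec:proof} completes the proofs.

\subsection{Conventions and notation}
We work over $\mathbb C$ and with rational coefficients. A correspondence from $X$ to $Y$, for smooth proper Deligne--Mumford stacks $X$ and $Y$, is a class in $\CH^*(X\times Y)$; see \cite{Toen} for the resulting motives. An identity of correspondences is the same as an identity of the induced operators on $\CH^*(X\times S)$ for all smooth proper $S$. We leave the factor $S$ out of the notation. Symmetric powers and permutations of cohomology classes follow the Koszul sign rule. We write $(x)_k=x(x+1)\cdots(x+k-1)$.

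A correspondence is \emph{natural} if it is a linear combination of compositions of pull-backs and push-forwards along products of gluing maps, forgetful maps and permutations of factors. Natural correspondences preserve the span of exterior products of tautological classes \cite[Appendix~A]{GP}.

\section{Grafting correspondences and their properties}\label{sec:graft}

\subsection{Definition}
Fix $n\geq 2$ and put
\[
M_g\coloneqq\oM_{g,n},\qquad \chi_g\coloneqq 2g-2+n,\qquad T_h\coloneqq\oM_{h,1}\quad (h\geq 1).
\]
A genus $g\geq 0$ is \emph{admissible} if $\chi_g>0$. This excludes only $(g,n)=(0,2)$. The space $M_g$ is used only for admissible $g$, and all sums are restricted accordingly.

For a possibly empty sequence $\bh=(h_1,\dots,h_k)$ of positive integers, let $k(\bh)=k$, $|\bh|=\sum h_i$ and $T_\bh=\prod T_{h_i}$. Consider the maps
\[
M_g\times T_\bh\;\xleftarrow{\;p_\bh\;}\;\oM_{g,n+k}\times T_\bh\;\xrightarrow{\;b_\bh\;}\;M_{g+|\bh|}.
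\]
The map $p_\bh$ forgets the last $k$ points, and $b_\bh$ glues the $i$-th tail to the point $n+i$.

\begin{definition}
The \emph{grafting} and \emph{pruning} correspondences are
\[
E_\bh\coloneqq (b_\bh)_*\,p_\bh^*,\qquad F_\bh\coloneqq (p_\bh)_*\,b_\bh^*.
\]
We write $E_h$ and $F_h$ when $\bh=(h)$. A class on $M_g$ is \emph{primitive} if it is killed by $F_h$ for every $h\geq 1$ such that $g-h$ is admissible.
\end{definition}

The correspondences $E_\bh$ and $F_\bh$ are transposes of each other, and they change the codimension by $k$ and $-k$ respectively. Let $\mathrm{Iso}(\bh,\bh')$ be the set of bijections $s$ between the index sets such that $h'_{s(i)}=h_i$. We denote the induced isomorphism $T_\bh\to T_{\bh'}$ also by $s$. Relabelling the tails gives
\begin{equation}\label{eq:symmetry}
(\id\otimes s)F_\bh=F_{\bh'},\qquad E_{\bh'}(\id\otimes s)=E_\bh .
\end{equation}

\subsection{Forgetful maps}
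We use three standard facts.

\subsubsection{Dilaton equation}\label{prop:dilaton}
Let $\pi\colon\oM_{g,m+r}\to\oM_{g,m}$ forget $r$ points, and let $I$ be a subset of these points. Then $\pi_*\prod_{i\in I}\psi_i$ vanishes if $|I|<r$, for degree reasons. If $|I|=r$, it equals $(2g-2+m)_r$, by $r$ applications of the dilaton equation.

\subsubsection{Base change}\label{prop:base-change}
Let $g$ be admissible. The correspondence from $\oM_{g,n+b}$ to $\oM_{g,n+a}$ defined by $\oM_{g,n+a+b}$ is the push-forward to $M_g$ followed by the pull-back from $M_g$. Indeed, forgetful maps are flat, and $\oM_{g,n+a+b}$ maps birationally onto $\oM_{g,n+a}\times_{M_g}\oM_{g,n+b}$.

\subsubsection{Pull-back of a boundary class}\label{prop:pull-back}
Let $\xi_\Gamma$ be the gluing map of a stable graph $\Gamma$, and let $\pi$ forget one extra point. Then $\pi^*(\xi_\Gamma)_*=\sum_v(\xi_{\Gamma_v})_*\pi_v^*$. Here $\Gamma_v$ is $\Gamma$ with the extra leg at the vertex $v$, and $\pi_v$ forgets that leg.

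\subsection{Composition}

\begin{lemma}\label{lem:composition}
Let $k=k(\bh)$ and $l=k(\bh')$. Then
\begin{equation}\label{eq:composition}
E_{\bh'}(E_\bh\otimes\id)=\sum_{\varphi\colon\{1,\dots,l\}\to\{0,\dots,k\}}E_{\bh^\varphi}(\id\otimes K_\varphi).
\end{equation}
The sequence $\bh^\varphi$ consists of the numbers $h_i+\sum_{\varphi(j)=i}h'_j$ for $1\leq i\leq k$, followed by the $h'_j$ with $\varphi(j)=0$. The correspondence $K_\varphi$ goes from $T_\bh\times T_{\bh'}$ to $T_{\bh^\varphi}$, and it is the identity for $\varphi=0$.
\end{lemma}

\begin{proof}
Apply \S\ref{prop:pull-back} to each of the $l$ new points. The function $\varphi$ records the vertex on which each point lands, with $0$ denoting the vertex that carries the $n$ legs. The correspondence $K_\varphi$ grafts onto the $i$-th old tail the new tails indexed by $\varphi^{-1}(i)$, for $i\geq1$.
\end{proof}

\begin{lemma}\label{lem:single}
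For non-empty $\bh$, the image of $E_\bh$ lies in the sum of the images of the $E_h$, and $F_\bh$ kills all primitive classes.
\end{lemma}

\begin{proof}
For $l=1$ and $k\geq1$, Equation~\eqref{eq:composition} expresses $E_{(\bh,h)}$ through $E_h(E_\bh\otimes\id)$ and terms $E_{\bh^\varphi}(\id\otimes K_\varphi)$ with $k(\bh^\varphi)=k$. Induction on $k$ gives the first claim. The transposed identities give the second.
\end{proof}

\section{The Fock space decomposition}\label{sec:statement}

\subsection{The projector}
For admissible $g$ and $k\geq0$ put
\[
c(g,k)\coloneqq\frac{(-1)^k}{k!\,(\chi_g)_k}.
\]

\begin{definition}
The self-correspondence $\Pi_G$ of $M_G$ is
\begin{equation}\label{eq:Pi}
\Pi_G\coloneqq\sum_{\ell\geq0}\ \sum_{\bh^1,\dots,\bh^\ell}(-1)^\ell\,\prod_{i=1}^{\ell}c\big(g_{i-1},k(\bh^i)\big)\;E_{\bh^\ell}\cdots E_{\bh^1}\,F_{\bh^1}\cdots F_{\bh^\ell}.
\end{equation}
The inner sum runs over non-empty sequences $\bh^i$. The genera are determined by $g_\ell=G$ and $g_{i-1}=g_i-|\bh^i|$, and $g_0$ must be admissible. Each factor acts as the identity on the tails that it does not involve.
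\end{definition}

The sum is finite, and $\Pi_G$ is natural, of degree zero, and equal to its own transpose. By \S\ref{prop:pull-back}, the product $E_{\bh^\ell}\cdots E_{\bh^1}$ is a sum over rooted trees with a level function in the sense of \cite{BLS-Omega}. The root has genus $g_0$ and carries the $n$ legs, and the vertices on level $i$ are indexed by the entries of $\bh^i$. In the terminology of that paper, $g_i$ is the level genus.

Separating the top level in \eqref{eq:Pi} gives the recursion
\begin{equation}\label{eq:recursion}
\id_{M_G}=\sum_{g+|\bh|=G}c\big(g,k(\bh)\big)\,E_\bh(\Pi_g\otimes\id)F_\bh ,
\end{equation}
in which the empty sequence contributes $\Pi_G$.

\subsection{Statement}

\begin{theorem}[Main Theorem]\label{thm:main}
Let $n\geq2$ and let $G$ be admissible.
\begin{enumerate}
\item The correspondence $\Pi_G$ is idempotent. In Chow groups and in cohomology, its image is the space of primitive classes, and its kernel is the sum of the images of the $E_h$.
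\item If $g+|\bh|=g'+|\bh'|=G$ and $k=k(\bh)$, then
\begin{equation}\label{eq:orthogonality}
(\Pi_{g'}\otimes\id)\,F_{\bh'}E_\bh\,(\Pi_g\otimes\id)=(-1)^k(\chi_g)_k\sum_{s\in\mathrm{Iso}(\bh,\bh')}\Pi_g\otimes s .
\end{equation}
\item Let $\mathfrak p_{g,n}$ be the motive $(M_g,\Pi_g)$. Grafting induces an isomorphism of Chow motives
\[
\bigoplus_{g+\sum_h h\,m_h=G}\mathfrak p_{g,n}\otimes\bigotimes_{h\geq1}\Sym^{m_h}\big(\mot(\oM_{h,1})\otimes\mathbb L\big)\;\xrightarrow{\ \sim\ }\;\mot(\oM_{G,n}).
\]
Its inverse is given by natural correspondences.
\end{enumerate}
\end{theorem}

Since $F_{\bh'}$ is the transpose of $E_{\bh'}$, part (2) computes the intersection pairing. For primitive classes $\beta,\beta'$ and classes $\tau,\tau'$ on $T_\bh,T_{\bh'}$ it gives
\begin{equation}\label{eq:pairing}
\int_{M_G}E_\bh(\beta\otimes\tau)\,E_{\bh'}(\beta'\otimes\tau')=(-1)^k(\chi_g)_k\sum_{s\in\mathrm{Iso}(\bh,\bh')}\int_{M_g\times T_{\bh'}}(\beta\otimes s_*\tau)(\beta'\otimes\tau').
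\end{equation}
In particular, distinct summands in part (3) are orthogonal.

\subsection{Consequences}
Put $\mathbf H=\bigoplus_gH^*(M_g)$ and $\mathbf T=\bigoplus_{h\geq1}H^*(T_h)$. Let $\mathbf P\subset\mathbf H$ be the subspace of primitive classes.

\begin{corollary}\label{cor:heisenberg}
The Heisenberg superalgebra of $\mathbf T$, with its Poincar\'e pairing, acts on $\mathbf H$ through natural correspondences. The module $\mathbf H$ is a direct sum of Fock modules, and its space of vacuum vectors is $\mathbf P$. The Betti numbers satisfy
\begin{equation}\label{eq:gottsche}
\sum_{g,j}b_j(\oM_{g,n})\,t^jq^g=P_n(t,q)\prod_{h\geq1}\prod_{j\geq0}\big(1-(-1)^jt^{j+2}q^h\big)^{-(-1)^jb_j(\oM_{h,1})},
\end{equation}
where $P_n(t,q)$, the Poincar\'e series of $\mathbf P$, has non-negative integer coefficients.
\end{corollary}

For example, dividing \eqref{eq:gottsche} by the two factors with $h=1$ shows that
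\[
b_j(\oM_{g,n})+b_{j-6}(\oM_{g-2,n})\;\geq\; b_{j-2}(\oM_{g-1,n})+b_{j-4}(\oM_{g-1,n})
\]
for all $g$, all $j$ and all $n\geq2$. Here a genus that is not admissible contributes zero.

\begin{corollary}\label{cor:tautological}
Let $A_{g,m}$ denote one of the following rings, the same choice being made for all $g$ and $m$:
\begin{enumerate}
\item the tautological cohomology ring $RH^*(\oM_{g,m})$;
\item the quotient of $RH^*(\oM_{g,m})$ by the kernel of the intersection pairing;
\item the quotient of $RH^*(\oM_{g,m})$ by the kernel of the pairing $\int\lambda_g\,\alpha\beta$, that is, the Gorenstein quotient for curves of compact type.
\end{enumerate}
Then for $n\geq2$ grafting induces an isomorphism of vector spaces graded by genus and codimension,
\[
\bigoplus_gA_{g,n}\cong\Big(\bigoplus_g\Pi_gA_{g,n}\Big)\otimes\Sym\Big(\bigoplus_{h\geq1}A_{h,1}\Big),
\]
where the codimension in each $A_{h,1}$ is raised by one.
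\end{corollary}

\begin{corollary}\label{cor:exact}
Suppose that a tautological class in $\CH^*(\oM_{G,n})$, $n\geq2$, is a sum of grafts $E_h(\alpha_h)$ of arbitrary cycles $\alpha_h$. Then it is a sum of classes $E_\bh(\beta\otimes\tau_1\otimes\dots\otimes\tau_k)$ with $k\geq1$ and with $\beta,\tau_1,\dots,\tau_k$ tautological.
\end{corollary}

\begin{remark}
The classes $\lambda_g\DR_g(a_1,\dots,a_n)$, on which the double ramification hierarchy is built, are primitive. Their restriction to the divisor of an unmarked tail of genus $h$ contains the factor $\lambda_h\DR_h(0)=(-1)^h\lambda_h^2=0$.
\end{remark}

\section{Excess intersection}\label{sec:excess}

\subsection{A normal ordering relation}

\begin{theorem}\label{thm:ordering}
Let $g,g'$ be admissible, let $g+|\bh|=g'+|\bh'|$, and put $k=k(\bh)$. As correspondences from $M_g\times T_\bh$ to $M_{g'}\times T_{\bh'}$,
\[
F_{\bh'}E_\bh=(-1)^k(\chi_g)_k\sum_{s\in\mathrm{Iso}(\bh,\bh')}\id\otimes s\;+\;R,
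\]
where $R$ is a finite sum of terms of the form
\begin{equation}\label{eq:remainder}
(E_\bx\otimes\id_{T_{\bh'}})\,(\id_{M_{g_0}}\otimes K)\,(F_\by\otimes\id_{T_\bh}).
\end{equation}
In each such term $g_0$ is admissible, at least one of the sequences $\bx,\by$ is non-empty, and $K$ is a correspondence from $T_\by\times T_\bh$ to $T_\bx\times T_{\bh'}$.
\end{theorem}

The proof takes up the next three subsections.

\subsection{Components of the fibre product}
The maps $b_\bh$ and $b_{\bh'}$ are the gluing maps of two star-shaped graphs $\Gamma$ and $\Gamma'$. We use the following result of \cite[Appendix~A]{GP}. The fibre product of the two maps is the disjoint union of the spaces $\oM_\Lambda=\prod_{v}\oM_{g(v),n(v)}$. Here $\Lambda$ runs over the isomorphism classes of stable graphs equipped with contractions onto $\Gamma$ and $\Gamma'$, such that every edge survives in at least one of them. The Euler class of the excess bundle is $\prod(-\psi-\psi')$, where the product is over the edges that survive in both, and $\psi,\psi'$ are the classes at the two branches. Hence
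\begin{equation}\label{eq:GP}
F_{\bh'}E_\bh=\sum_\Lambda q'_*\Big(\prod(-\psi-\psi')\cdot q^*(\,\cdot\,)\Big),
\end{equation}
with the induced maps $q\colon\oM_\Lambda\to M_g\times T_\bh$ and $q'\colon\oM_\Lambda\to M_{g'}\times T_{\bh'}$.

Fix $\Lambda$. Each of its edges cuts off a subcurve without marked points. So $\Lambda$ is a tree, and all $n$ legs are attached to a single vertex. We take this vertex as the root and denote its genus by $g_0$. A path starting at the root contains at most one edge of $\Gamma$ and at most one edge of $\Gamma'$. Divide the edges at the root into three sets:
\begin{itemize}
\item $Z$ consists of the edges that survive in both graphs. They lead to leaves.
\item $X$ consists of the edges that survive only in $\Gamma$. Such an edge leads to a vertex whose other edges, if any, survive only in $\Gamma'$ and lead to leaves.
\item $Y$ is defined like $X$, with the roles of $\Gamma$ and $\Gamma'$ exchanged.
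\end{itemize}
Write $X=X_+\sqcup X_0$ and $Y=Y_+\sqcup Y_0$, according to whether the vertex at the far end of the edge has positive genus or genus zero. Let $\bx$ and $\by$ list these positive genera for $X_+$ and $Y_+$. Then
\[
g=g_0+|\by|,\qquad g'=g_0+|\bx|.
\]
If $g_0$ is not admissible, then $g_0=0$ and $n=2$. In that case $X_+$ and $Y_+$ are both non-empty, because $g$ and $g'$ are admissible. Thus the spaces $\oM_{g_0,n+|X_+|}$ and $\oM_{g_0,n+|Y_+|}$ are always defined.

\subsection{Separating the root}
Write $\oM_\Lambda=B\times N$, where $B=\oM_{g_0,n+|X|+|Y|+|Z|}$ belongs to the root and $N$ is the product over the other vertices.

The map $q$ cuts the curve along the edges of $\Gamma$, keeps the tails, and forgets the resulting $k$ points on the marked part. The tails depend only on the point of $N$. The marked part consists of the root and the vertices at the ends of the edges in $Y$. When the $k$ points are forgotten, a vertex at the end of an edge in $Y_0$ disappears, together with its point on the root. A vertex at the end of an edge in $Y_+$ becomes a stable one-pointed curve. Therefore
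\[
q=(b_\by\times\id_{T_\bh})\circ(u\times v),
\]
where $u\colon B\to\oM_{g_0,n+|Y_+|}$ is the forgetful map and $v$ is a morphism $N\to T_\by\times T_\bh$. By symmetry, $q'=(b_\bx\times\id_{T_{\bh'}})\circ(u'\times v')$, with the forgetful map $u'\colon B\to\oM_{g_0,n+|X_+|}$ and a morphism $v'\colon N\to T_\bx\times T_{\bh'}$.

For $z\in Z$, let $\psi_z$ be the class on $B$ and $\psi'_z$ the class on $N$. Expanding the excess class, we find that $\Lambda$ contributes to \eqref{eq:GP} the correspondence
\begin{equation}\label{eq:contribution}
(-1)^{|Z|}\sum_{I\subset Z}\big((b_\bx)_*\otimes\id\big)\,(\rho_I\otimes K_I)\,\big(b_\by^*\otimes\id\big),
\end{equation}
where
\[
\rho_I=u'_*\Big(\prod_{z\in I}\psi_z\cdot u^*(\,\cdot\,)\Big),\qquad K_I=v'_*\Big(\prod_{z\in Z\setminus I}\psi'_z\cdot v^*(\,\cdot\,)\Big).
\]

\subsection{Proof of Theorem~\ref{thm:ordering}}
Both $u$ and $u'$ factor through the map
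\[
B\longrightarrow B_+\coloneqq\oM_{g_0,n+|X_+|+|Y_+|}
\]
that forgets the points in $Z\sqcup X_0\sqcup Y_0$. By the projection formula and \S\ref{prop:dilaton}, we have $\rho_I=0$ unless $I=Z$ and $X_0=Y_0=\emptyset$. In the remaining case
\[
\rho_Z=\big(\chi_{g_0}+|X_+|+|Y_+|\big)_{|Z|}\cdot\rho,
\]
where $\rho$ is the push-forward of the fundamental class of $B_+$ to $\oM_{g_0,n+|Y_+|}\times\oM_{g_0,n+|X_+|}$. There are three possibilities.

\begin{enumerate}
\item The genus $g_0$ is not admissible. Then $B_+$ has dimension $|X_+|+|Y_+|-1$, while the target has dimension $|X_+|+|Y_+|-2$. So $\rho=0$.
\item The genus $g_0$ is admissible and $X_+\sqcup Y_+\neq\emptyset$. By \S\ref{prop:base-change}, $\rho$ is the push-forward to $M_{g_0}$ followed by the pull-back from $M_{g_0}$. Together with $b_\by^*$ and $(b_\bx)_*$, these form $F_\by$ and $E_\bx$. So \eqref{eq:contribution} has the form \eqref{eq:remainder}.
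\item We have $X=Y=\emptyset$. Then $g_0=g=g'$ and $|Z|=k$. Such graphs $\Lambda$ correspond bijectively to the elements $s\in\mathrm{Iso}(\bh,\bh')$, and \eqref{eq:contribution} equals $(-1)^k(\chi_g)_k\,\id\otimes s$.
\end{enumerate}
Summing over $\Lambda$ proves the theorem. \qed

\section{Proof of the main theorem}\label{sec:proof}

\subsection{The projector kills grafts}

\begin{lemma}\label{lem:key}
For every admissible $G$ and every non-empty $\bh$,
\begin{equation}\label{eq:kills}
F_\bh\,\Pi_G=0,\qquad \Pi_G\,E_\bh=0.
\end{equation}
Moreover, $\Pi_G^2=\Pi_G$ and Equation~\eqref{eq:orthogonality} holds.
\end{lemma}

\begin{proof}
We use induction on $G$. For the smallest admissible genus, $\Pi_G=\id$ and no non-empty sequence occurs. Assume that the lemma holds in all admissible genera below $G$.

\emph{Step 1.} Suppose that $\bh$ and $\bh'$ are both non-empty, so that $g,g'<G$. Compose the identity of Theorem~\ref{thm:ordering} with $\Pi_{g'}\otimes\id$ on the left and $\Pi_g\otimes\id$ on the right. Every term \eqref{eq:remainder} vanishes, since by induction $\Pi_{g'}E_\bx=0$ if $\bx$ is non-empty, and $F_\by\Pi_g=0$ if $\by$ is non-empty. As $\Pi_g^2=\Pi_g$, we obtain \eqref{eq:orthogonality} for these sequences.

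\emph{Step 2.} We claim that
\begin{equation}\label{eq:step2}
(\Pi_{g'}\otimes\id)\,F_{\bh'}\,\Pi_G=0\qquad\text{for all non-empty }\bh',\quad g'=G-|\bh'|.
\end{equation}
Put $k=k(\bh')$ and apply $(\Pi_{g'}\otimes\id)F_{\bh'}$ to \eqref{eq:recursion}. By Step~1, the terms with non-empty $\bh$ add up to
\[
\frac1{k!}\sum_{\bh}\ \sum_{s\in\mathrm{Iso}(\bh,\bh')}(\Pi_{g'}\otimes s)\,F_\bh .
\]
There are $k!$ pairs $(\bh,s)$ in this sum, and by \eqref{eq:symmetry} each of them contributes $(\Pi_{g'}\otimes\id)F_{\bh'}$. So these terms cancel the left hand side. What remains is \eqref{eq:step2}.

\emph{Step 3.} We remove the projector $\Pi_{g'}$ from \eqref{eq:step2}. By \eqref{eq:recursion} in genus $g'$,
\[
F_{\bh'}\Pi_G=\sum_{g+|\bh|=g'}c\big(g,k(\bh)\big)\,(E_\bh\otimes\id)\,(\Pi_g\otimes\id)\,(F_\bh\otimes\id)\,F_{\bh'}\,\Pi_G .
\]
The transpose of Lemma~\ref{lem:composition} reads
\[
(F_\bh\otimes\id)\,F_{\bh'}=\sum_\varphi(\id\otimes K_\varphi^{t})\,F_{\bh^\varphi},
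\]
and every $\bh^\varphi$ is non-empty. The correspondence $K^t_\varphi$ acts only on the tails, so it commutes with $\Pi_g$. Each term thus contains the factor $(\Pi_g\otimes\id)F_{\bh^\varphi}\Pi_G$, which vanishes by Step~2. This proves the first identity in \eqref{eq:kills}. The second is its transpose.

\emph{Step 4.} Composing \eqref{eq:recursion} with $\Pi_G$ and using \eqref{eq:kills} gives $\Pi_G^2=\Pi_G$. This identity and \eqref{eq:kills} are the cases of \eqref{eq:orthogonality} in which $\bh$ or $\bh'$ is empty.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Part (2) and the idempotence of $\Pi_G$ are contained in Lemma~\ref{lem:key}.

By \eqref{eq:kills}, the image of $\Pi_G$ consists of primitive classes and its kernel contains the images of the $E_h$. Conversely, Lemma~\ref{lem:single} and \eqref{eq:recursion} show that $\Pi_G$ fixes every primitive class. They also show that the image of $\id-\Pi_G$ lies in the sum of the images of the $E_h$. This proves part (1).

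For part (3), choose one ordering $\bh$ of each multiset of genera. If $m_h$ are its multiplicities, the group $\Aut(\bh)=\mathrm{Iso}(\bh,\bh)$ has order $\prod m_h!$. Put $k=k(\bh)$ and
\[
e_\bh=\Pi_g\otimes\frac1{|\Aut(\bh)|}\sum_{s\in\Aut(\bh)}s,\qquad \iota_\bh=E_\bh\,e_\bh,\qquad r_\bh=\frac{(-1)^k}{|\Aut(\bh)|\,(\chi_g)_k}\,e_\bh F_\bh .
\]
The idempotent $e_\bh$ cuts out $\mathfrak p_{g,n}\otimes\bigotimes_h\Sym^{m_h}\mot(T_h)$, and $\iota_\bh$ raises the codimension by $k$. Equation~\eqref{eq:orthogonality} gives $r_\bh\iota_\bh=e_\bh$, and $r_{\bh'}\iota_\bh=0$ for distinct multisets. A multiset has $k!/|\Aut(\bh)|$ orderings, so \eqref{eq:recursion} and \eqref{eq:symmetry} give $\sum_\bh\iota_\bh r_\bh=\id$. Hence $\bigoplus\iota_\bh$ is an isomorphism with inverse $\bigoplus r_\bh$. \qed

\subsection{Proof of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:heisenberg}]
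The cohomological realization of Theorem~\ref{thm:main}(3) identifies $\mathbf H$ with $\mathbf P\otimes\Sym(\mathbf T)$, with the degrees in $\mathbf T$ raised by two. This gives \eqref{eq:gottsche}. Define natural correspondences from $M_G\times T_h$ to $M_{G+h}$ and back by
\begin{align*}
a_h^+&=\sum_{g+|\bh|=G}c(g,k)\;E_{(\bh,h)}\,(\Pi_g\otimes\id)\,(F_\bh\otimes\id),\\
a_h^-&=\sum_{g+|\bh|=G}(k+1)\,c(g,k+1)\;(E_\bh\otimes\id)\,(\Pi_g\otimes\id)\,F_{(\bh,h)},
\end{align*}
where $k=k(\bh)$. By \eqref{eq:orthogonality}, for $\beta\in\mathbf P$ and $\tau\in H^*(T_h)$,
\[
a_h^+(\beta\,\tau_1\cdots\tau_k\otimes\tau)=\beta\,\tau_1\cdots\tau_k\,\tau,\qquad a_h^-(\beta\,\tau_1\cdots\tau_k)=\sum_{i\colon h_i=h}\pm\,\beta\,\tau_1\cdots\widehat{\tau_i}\cdots\tau_k\otimes\tau_i ,
\]
with Koszul signs. After pairing the last factor with a class on $T_h$, these are the multiplication and contraction operators of $\Sym(\mathbf T)$. They satisfy the Heisenberg relations, and the common kernel of the contractions is $\mathbf P$.
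\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tautological}]
The isomorphism of Theorem~\ref{thm:main}(3) and its inverse are natural, so they preserve tautological classes. Together with the K\"unneth formula this gives case (1).

By \eqref{eq:pairing}, the summands are orthogonal. On each of them the pairing is a non-zero multiple of the one induced by the pairings on the factors. In characteristic zero, passing to the quotient by the kernel of a pairing commutes with orthogonal sums, tensor products and symmetric powers. This gives case (2).

For case (3), we have $b_\bh^*\lambda_G=p_\bh^*(\lambda_g\otimes\lambda_{h_1}\otimes\dots\otimes\lambda_{h_k})$. Thus $E_\bh$, $F_\bh$ and $\Pi_g$ commute with multiplication by the top Hodge classes. So \eqref{eq:pairing} remains true with these classes inserted on both sides, and we conclude as in case (2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
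Such a class is killed by $\Pi_G$, by \eqref{eq:kills}. Apply \eqref{eq:recursion} to it. Only terms with non-empty $\bh$ remain, and they have the required form because $(\Pi_g\otimes\id)F_\bh$ is natural.
\end{proof}

\begin{remark}\label{rem:n=1}
Theorem~\ref{thm:main}(1) is false for $n=1$. On $\oM_{2,1}$, the non-zero graft $E_1(1\otimes1)$ is a multiple of the pull-back of the boundary class $\delta_1$ from $\oM_2$. Moving the point at which a tail is attached to a smooth genus one curve does not change the image in $\oM_2$. Hence $F_1E_1(1\otimes1)=0$, and this graft is primitive. In Section~\ref{sec:excess}, the difference is that for $n=1$ a rational root with one edge in $X_+$ and one in $Y_+$ is contracted by both $q$ and $q'$. It contributes an extra term that exchanges the marked part of the curve with the tail.
\end{remark}

\end{document}
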